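# Phantom "renormalization" of the mass of a charged wormhole: existence theorems and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirror-symmetric wormholes are considered in gravity coupled to a Maxwell field and a phantom scalar field. For the quartic potential it is proved that every charge $Q$ and throat radius $r_0>|Q|$ admit infinitely many eigenvalues of the coupling $f$ that give regular asymptotically flat solutions. A choice of the two couplings gives the ADM mass any prescribed value below $r_0/3+2Q^2/3r_0$, including zero, and this range is exact for $r_0\ge\sqrt2|Q|$. For an arbitrary potential the set of possible triples $(M,Q,r_0)$ is found completely. The consequences for mass renormalization and for Wheeler's "mass without mass" are discussed.

## I. Introduction

The Coulomb field of a point charge carries infinite energy. Quantum electrodynamics handles the corresponding divergence by renormalization. Wheeler proposed instead to remove the point, letting the field lines pass through the throat of a wormhole [1]. The simplest matter that keeps such a throat open is a phantom scalar field [2].

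Dzhunushaliev, Kulnazarov and Myrzakulov [3] combined these ideas. For a quartic potential they found charged wormholes numerically, at special values of a coupling $f$. They observed that the electric and phantom energies can almost cancel, and interpreted this as a model of renormalization with a quantized charge. Their mass, however, is an integral over a radial coordinate other than the areal radius and has no throat term, so it is not the ADM mass.

Several related results are known. Charged wormholes without a potential are given explicitly in Ref. [4]. Other exact solutions come from choosing the geometry and reconstructing the potential [5,6]. In this way Tsirulev [6] recently obtained a general mass formula and an electron model, with $M=\pi Q^2/3r_0$. The T-duality-inspired model of Ref. [7] also has a mass of order $Q^2/r_0$. For the quartic potential, solutions with masses of either sign have been constructed numerically [8–10]. A rigorous existence theorem was obtained by Sobak [11] for a different system, a massless phantom field with a Yang–Mills field. We know of no existence proof for the model of Ref. [3], and of no determination of the possible masses.

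In this paper we give both. With $G=c=1$, put

$$q=\frac{|Q|}{r_0},\qquad M_*=\frac{r_0}{3}(1+2q^2),\tag{1}$$

$$M_{\max}=\begin{cases}M_*, & 2q^2\le1,\\[2pt] \dfrac{r_0}{9}\Big[4+4q^2+\sqrt{(2-q^2)(2q^2-1)}\Big], & 1<2q^2<2.\end{cases}\tag{2}$$

In Sec. II we show that, for any potential, $r_0>|Q|$ and $M<M_{\max}$, and that these bounds are optimal. In Sec. III we prove that the model of Ref. [3] has wormholes with any number of nodes. In Sec. IV we prove that they realize every mass $M<M_*$.

## II. Mass of a charged wormhole for an arbitrary potential

The Lagrangian is

$$\mathcal L=-\frac{\mathcal R}{16\pi}-\frac12\partial_\alpha\tilde\phi\,\partial^\alpha\tilde\phi-\frac{\mu^2}{2\tilde f^2}V(\phi)-\frac{F_{\alpha\beta}F^{\alpha\beta}}{16\pi},\qquad \phi=\tilde f\tilde\phi .\tag{3}$$

The sign of $V$ is that of the reduced equations in Ref. [3]. As there, $f^2=\tilde f^2/8\pi$, and we write $\kappa=1/(2f^2)$. In this section $V$ is any $C^2$ function. Lengths, including $M$ and $Q$, are measured in units of $1/\mu$, so the throat radius is $R_0=\mu r_0$. The metric is

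$$ds^2=N^2(l)\,dt^2-dl^2-R^2(l)\,d\Omega^2,\tag{4}$$

and the electric field is $Q/R^2$. With a prime denoting $d/dl$, define

$$a=\frac{N'}{N},\quad b=\frac{R'}{R},\quad H=a+2b,\quad E=\phi'^2+V,\quad \omega=\frac{R^2-Q^2}{R^4}.$$

The field equations are

$$a'+Ha=\frac{Q^2}{R^4}-\kappa V,\qquad b'+Hb=\omega-\kappa V,\qquad \phi''+H\phi'=-\frac12V_\phi,\tag{5}$$

together with the constraint

$$2bH=3b^2+\omega-\kappa E.\tag{6}$$

The difference $\mathcal C$ of the two sides of (6) obeys $\mathcal C'=-2H\mathcal C$, so the constraint propagates. From (5),

$$E'=-2H\phi'^2,\qquad H'+H^2=\frac{2}{R^2}-\frac{Q^2}{R^4}-3\kappa V.\tag{7}$$

The quantities $k=R'/N$, $\sigma=a-b$ and $J=-NR^2\sigma$ satisfy

$$k'=\frac{\kappa R\phi'^2}{N},\qquad \sigma'+H\sigma=w\equiv\frac{2Q^2-R^2}{R^4}.\tag{8}$$

In the coordinate $\rho=\int_0^lN\,dl$ this reads

$$R_\rho=k,\quad k_\rho=\kappa R\phi_\rho^2,\quad J_\rho=1-\frac{2Q^2}{R^2},\quad \Big(\frac{N^2}{R^2}\Big)_\rho=-\frac{2J}{R^4}.\tag{9}$$

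The Misner–Sharp mass, with the exterior Coulomb energy added, is

$$m=\frac R2(1-R'^2)+\frac{Q^2}{2R},\qquad m'=\frac\kappa2R^3b\,(V-\phi'^2).\tag{10}$$

By a *wormhole* we mean a solution on the whole line with $N,R$ positive and even, such that as $l\to\infty$

$$R\to\infty,\qquad N\to N_\infty\in(0,\infty),\qquad m\to M,\qquad R^3E\to0.$$

The finite limit $M$ is the ADM mass. At the throat $l=0$ we have $a=b=0$ and $\kappa E=(1-q^2)/R_0^2$.

If $\phi'$ vanished on an interval, $\phi$ would be constant by uniqueness, and then $R$ would be constant too. Hence, by (8), $k$ is strictly increasing, so $b>0$ and $R>R_0$ for $l>0$.

Equations (6) and (9) give

$$\mathcal M\equiv m-\frac\kappa6R^3E=\frac13\Big(R+\frac{2Q^2}{R}-kJ\Big),\qquad 3\mathcal M'=-Jk'.\tag{11}$$

Since $\mathcal M(0)=M_*$ and $\mathcal M(\infty)=M$,

$$3(M-M_*)=-\int_0^\infty Jk'\,dl=\kappa\int_0^\infty R^3\sigma\,\phi'^2\,dl.\tag{12}$$

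After an integration by parts this is the mass formula of Ref. [6].

It is useful to recall first the case $V=0$. The symmetric solutions of Ref. [4] have $M=|Q|\sin(\pi q/2)\ge Q^2/r_0$. Their throat is never smaller than the classical radius $Q^2/M$, so a strong cancellation requires a potential.

### A. The throat radius

Suppose that $R_0\le|Q|$. Then $V\le E\le0$ at $l=0$, so $a'(0)>0$. As long as $a>0$ we have $H>0$, hence $V\le E\le0$, hence $(R^2N')'>0$ by (5). Thus $a$ never returns to zero. Then $E$ decreases strictly from a nonpositive value, which contradicts $E\to0$. Therefore $R_0>|Q|$.

It follows that $\omega>0$, and (6) gives $H>0$ wherever $E\le0$. This yields a property that holds for every solution with $a(0)=b(0)=0$ and $R_0>|Q|$:

> **(P)** If $E(l_1)\le0$, then $H>0$ and $E$ is strictly decreasing for $l\ge l_1$.

In particular, $E>0$ everywhere on a wormhole.

### B. The upper bound on the mass

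If $2q^2\le1$, then $J>0$ for $l>0$, and (12) gives $M<M_*$.

Let $2q^2>1$. We compare with the Reissner–Nordström solution ($\phi'=V=0$) that has $\bar\sigma=\sqrt w$ and $\bar b>0$ at $R=R_0$. From (6) and $H=3b+\sigma$,

$$R_0\bar\sigma=\sqrt{2q^2-1},\qquad 3R_0\bar b=\sqrt{2-q^2}-\sqrt{2q^2-1}\qquad\text{at }R=R_0 .$$

By (11), its mass is $M_*+R_0^3\bar b\bar\sigma/3=M_{\max}$. This mass is smaller than $|Q|$, because $9q-4-4q^2>0$ in our range and

$$(9q-4-4q^2)^2-(2-q^2)(2q^2-1)=18(1-q)^4>0 .$$

Hence $\bar b>0$ for all $R\ge R_0$, and barred quantities may be regarded as functions of $R$.

On the comparison solution, (6) and (7) give $\bar H'=w-\bar\sigma^2$, which vanishes at $R_0$. Differentiating (7) gives $\bar H''+2\bar H\bar H'=-4\bar b\,\omega<0$. Therefore

$$w-\bar\sigma^2<0\qquad\text{for }R>R_0.\tag{13}$$

We claim that $\sigma(l)<\bar\sigma(R(l))$ on the wormhole. This is true at $l=0$. At a first point of equality, (6) and $E>0$ give

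$$3b^2+2b\sigma<\omega=3\bar b^2+2\bar b\sigma,$$

so $b<\bar b$. Using $\sigma'=w-\sigma^2-3b\sigma$ for both solutions, we find at that point

$$\frac{d}{dl}\big[\sigma-\bar\sigma(R)\big]=(w-\bar\sigma^2)\Big(1-\frac b{\bar b}\Big)<0.$$

This is impossible at a first contact from below, and the claim follows.

The function $J(\rho)$ is convex, negative at first, and unbounded above. It thus has one positive zero, where $\mathcal M$ is maximal. There $\sigma=0<\bar\sigma$, so

$$3M\le R+\frac{2Q^2}{R}<R+\frac{2Q^2}{R}+R^3\bar b\bar\sigma=3M_{\max}.$$

### C. Optimality

Masses below $M_*$, and also $M_*$ itself when $2q^2>1$, will be realized in Sec. IV. For $2q^2>1$ and $M_*<M<M_{\max}$ we use the reconstruction method [5,6]. For $d,\epsilon>0$ take

$$R(\rho)=R_0+\frac\epsilon2\ln\frac{\cosh[(\rho-d)/\epsilon]\,\cosh[(\rho+d)/\epsilon]}{\cosh^2(d/\epsilon)} .$$

This even, strictly convex function differs from $R_0+\max(0,|\rho|-d)$ by less than $\epsilon$. Define $\phi$ and $J$ by (9) with $\phi(0)=J(0)=0$, and put

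$$N^2=R^2\int_\rho^\infty\frac{2J}{R^4}\,d\rho .$$

Since $J$ changes sign once on $\rho>0$, from negative to positive, $N^2>0$ everywhere as soon as $N^2(0)>0$. As $\epsilon\to0$, uniformly for bounded $d$,

$$3M\to3M_*+(2q^2-1)d,\qquad R_0^2N^2(0)\to R_0^2-2MR_0+Q^2-(2q^2-1)d^2 .$$

The last expression decreases with $d$. It vanishes at $M=M_{\max}$, where both $R_0^2-2MR_0+Q^2$ and $(2q^2-1)d^2$ equal $R_0^4\bar b^2$. By continuity in $d$, every $M\in(M_*,M_{\max})$ is therefore attained with $N>0$ when $\epsilon$ is small.

Now define $V$ by (6). It is a function of $\phi$ because $\phi'>0$. The first two equations of (5) follow from (6) and (8), and the third follows by differentiating (6). At infinity $N\to1$ and $E\to0$, and the decay of $E$ is exponential by (7). Moreover $V_\phi\to0$ and $V_{\phi\phi}=-2(\phi''+H\phi')'/\phi'\to-2/\epsilon^2$. Hence $V$ extends to a $C^2$ function on the real line.

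Together with Theorem 3 below, whose proof does not use this construction, we obtain:

> **Theorem 1.** A wormhole with mass $M$, charge $Q$ and throat radius $r_0$ exists for some $C^2$ potential if and only if $r_0>|Q|$ and $M<M_{\max}$.

## III. Charged phantom wormholes with the quartic potential

From now on we use the potential and boundary conditions of Ref. [3]:

$$V=(\phi^2-1)^2-1,\qquad \phi(0)=0,\qquad \phi'(0)^2=E(0)=\frac{1-q^2}{\kappa R_0^2},\tag{14}$$

with $\phi'(0)>0$, $N(0)=1$, $a(0)=b(0)=0$ and $q<1$. The solution depends continuously on $(R_0,Q,\kappa)$, and it extends to $l<0$ with $\phi$ odd. A *node* is a zero of $\phi$ with $l>0$. All zeros are simple, by uniqueness.

We follow the general plan of the shooting proofs in Refs. [11–13]: classify the solutions, describe their neighbours, and examine extreme parameter values. The particular difficulty here is that the friction $H$ may become negative.

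### A. Three types of solutions

Since $V\ge-1$, Eq. (7) gives

$$H'\le h^2-H^2,\qquad h^2\equiv\frac{2}{R_0^2}+3\kappa .$$

Hence $H\le h$. If $H<-h$ at some point, the solution blows up at a finite $l$, and we call it *singular*.

As long as $H$ is bounded below, $1+E\ge\phi'^2$ grows at most exponentially. Then $\phi$ and $\phi'$ stay finite, and so do $a$ and $b$, by (5). Thus a nonsingular solution is global and has $|H|\le h$.

We call a solution *trapped* if $E\le0$ somewhere. By (P) it is nonsingular. It has no zeros beyond that point, since there $V\le E<0$.

We now show that **a solution which is neither singular nor trapped, and has finitely many nodes, is a wormhole.**

Here $E>0$. At a critical point of $\phi$ we have $V=E>0$, so $|\phi|>\sqrt2$ and $\phi\phi''<0$. There is thus one critical point between consecutive zeros and at most one after the last zero. So $\phi$ is eventually monotone. We may take it eventually positive, with limit $\phi_\infty$.

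- $\phi_\infty=\infty$ is impossible, since (7) would give $H'\to-\infty$.
- $1<\phi_\infty<\infty$ is impossible, since $\int H\phi'\,dl$ converges and (5) would give $\phi'\to-\infty$.
- $0<\phi_\infty\le1$ is impossible, since $\phi'^2>-V$.

Hence $\phi\to0$. Let $L$ be the last point where $|\phi|=1$. For $l\ge L$ the function $u=-\phi'/\phi$ satisfies $u\ge1$, because $\phi'^2>-V\ge\phi^2$. It also satisfies $u'\ge u^2-hu-2$, so it would blow up if it ever exceeded $h+2$. Therefore

$$|\phi|\le e^{-(l-L)},\qquad|\phi'|\le(h+2)\,e^{-(l-L)}\qquad(l\ge L).\tag{15}$$

For $l\ge L$ we have $(NRR')'=NR^2(\omega-\kappa V)>0$. Thus $RR'^2=k\cdot NRR'$ is positive and increasing, and $R\to\infty$.

By (7), $H'+H^2\to0$. As $H$ is bounded, comparison with $y'=\epsilon^2-y^2$ shows that $H\to0$. Then (6) gives $b\to0$, and so $a\to0$. Consequently $R$ and $N^{\pm1}$ grow more slowly than any exponential.

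By (8), (10) and (15), $k$ and $m$ converge exponentially fast to finite limits $k_\infty>0$ and $M$. Finally,

$$R'^2=1-\frac{2m}{R}+\frac{Q^2}{R^2},\qquad N=\frac{R'}{k}.$$

The solution is therefore a wormhole, and it approaches the Reissner–Nordström metric exponentially fast.

Denote by $T_n$ and $W_n$ the sets of parameters giving, respectively, trapped solutions and wormholes with exactly $n$ nodes. Each $T_n$ is open. By what we have just shown,

$$S_n=\bigcup_{j\le n}(T_j\cup W_j)$$

is the set of nonsingular solutions with at most $n$ nodes. Being singular and having more than $n$ nodes are both open conditions, so $S_n$ is closed.

### B. A trapping criterion

Put $\gamma=\min(\kappa,1)$.

> **(T)** If $\phi(l_0)=0$, $H(l_0)\ge0$ and $E(l_0)\le\gamma/20$, then the solution is trapped and has no zeros beyond $l_0$.

To see this, take $\phi'(l_0)>0$. While $|\phi|\le1$, Eq. (7) gives $H'+H^2>0$, so $H\ge0$ and $E\le\gamma/20$. While also $E>0$, the field increases with $\phi'^2>-V$. It is enough to show that $E$ cannot stay positive until $\phi$ reaches $1$.

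If it did, then on the passage from $\phi=1/\sqrt2$ to $\phi=1$ we would have $3/4\le\phi'^2\le2$ and $H'\ge9\gamma/4-H^2$. This passage has length greater than $1/5$. At distance $t\le1/5$ from its beginning, comparison gives $H\ge2\gamma t$. Hence $E$ would fall by at least

$$\int_0^{1/5}2\cdot2\gamma t\cdot\frac34\,dt=\frac{3\gamma}{50}>\frac{\gamma}{20},$$

which is a contradiction.

### C. Neighbours of a wormhole

Take a point of $W_n$, with $\phi$ eventually positive. Since $R^2E\to0$, Eq. (6) gives $H>0$ at large $l$. So we can choose $l_2>L$ at which

$$0<\phi<1,\quad\phi'<0,\quad0<H<\tfrac13,\quad0<E<\tfrac\gamma{20},\quad\kappa E<\tfrac19,\quad\tfrac{2}{R^2}+6\kappa\phi^2<\tfrac19 .$$

Nearby solutions obey the same inequalities and have $n$ nodes before $l_2$. Beyond $l_2$, as long as $\phi>0$ and $E>0$, the field decreases, $H$ stays positive, and $E$ decreases. There are three possibilities.

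1. $E$ reaches zero first. The point lies in $T_n$.
2. $\phi$ reaches zero first. The point lies in $T_{n+1}$, by (T).
3. Neither happens. The point lies in $W_n$.

So $W_n$ has a neighbourhood inside $T_n\cup W_n\cup T_{n+1}$. It follows that **$S_n\setminus W_n$ is open and $W_n$ is closed.**

In the third case, (7) gives $H<1/3$ for all $l\ge l_2$, and then (6) gives $b\le1/3$. With (10) and (15) this yields $|m'|\le Ce^{-l}$, locally uniformly in the parameters. Hence **$M$ is continuous on $W_n$.**

### D. The eigenvalues

Consider a solution in $S_n$ on the maximal interval $[0,l_*)$ where $E>0$. Whether or not $l_*$ is finite, $E\to0$ at $l_*$. Define $Y\ge\sqrt2$ by $V(Y)=\sup E$.

Then $|\phi|\le Y$. Since there is at most one critical point after each zero and before the next, the total variation of $\phi$ is at most $2(n+1)Y$. By (7), $|(\sqrt{1+E})'|\le h|\phi'|$. Integrating up to $l_*$ gives $Y^2-2\le2(n+1)hY$. Therefore

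$$E\le Y^4\le\big[\sqrt2+2(n+1)h\big]^4\qquad\text{on }S_n.\tag{16}$$

Fix $R_0$ and $Q$. For large $\kappa$, criterion (T) at $l_0=0$ puts the solution in $T_0$. For small $\kappa$, the value $E(0)$ in (14) violates (16), so the solution is outside $S_n$.

The infimum $\kappa_n$ of the values of $\kappa$ giving points of $S_n$ is thus positive. It belongs to the closed set $S_n$, but it cannot belong to the open set $S_n\setminus W_n$. So it lies in $W_n$. By Sec. III C, slightly smaller values of $\kappa$ lie in $S_{n+1}$, which gives $\kappa_{n+1}<\kappa_n$.

> **Theorem 2.** For every $\mu>0$, every $Q$ and every $r_0>|Q|$ there are couplings $f_0<f_1<f_2<\dots$ such that, at $f=f_n$, the solution of (5), (6), (14) is a wormhole with exactly $n$ nodes.

## IV. Mass "renormalization" with a prescribed remainder

We fix $n$ and $q<1$, and follow the mass on $W_n$ as $R_0=\mu r_0$ varies. This amounts to changing $\mu$ at fixed physical charge and throat radius. Below, $c$ and $C$ are positive constants independent of $R_0$ and $\kappa$.

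### A. Large $\mu$

We show that on $W_n$, as $R_0\to\infty$,

$$|M-M_*|\le C\ln^2R_0,\qquad\text{and}\qquad M>M_*\ \text{ if }2q^2>1.\tag{17}$$

Criterion (T) requires $E(0)>\gamma/20$, so $\kappa\le C/R_0$ and $h\le CR_0^{-1/2}$. By (16), $E\le C$. Evaluating this at $l=0$ gives $\kappa\ge c/R_0^2$. By (6), $3b^2\le2hb+\kappa E$. Thus, with $\eta=CR_0^{-1/2}$,

$$|H|\le\eta,\qquad b\le\eta,\qquad R\le R_0e^{\eta l},\qquad|\phi'|\le C.$$

Next we bound $L$. Let $l_j$ be a zero of $\phi$, with $l_0=0$. If $H(l_j)\ge0$, then (T) gives $E(l_j)>\kappa/20$. If $H(l_j)<0$, then (6) gives $\kappa E(l_j)>\omega$. In both cases

$$\phi'(l_j)^2=E(l_j)\ge\frac{c}{R(l_j)^2}\ge cR_0^{-2}e^{-2\eta L}.$$

The part of $[0,L]$ where $|\phi|\le1$ consists of $2n+1$ intervals, each with one end at a zero. On such an interval put $y=|\phi|$ and $t=|l-l_j|$. Then $\ddot y\ge-\eta\dot y$ and $\dot y\ge y$. By the first inequality, $y\ge\frac12|\phi'(l_j)|$ at $t=1$, unless the interval has already ended. By the second, its length is at most $C\ln R_0+\eta L$.

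The remaining intervals have bounded length. Indeed, where $1\le|\phi|\le\sqrt2$ we have $|\phi'|>\sqrt{-V}$, and $\int_1^{\sqrt2}d\phi/\sqrt{-V}$ converges. Where $|\phi|\ge\sqrt2$ we have $|\phi|''\le-2\sqrt2+C\eta\le-1$.

Summing, $L\le C\ln R_0+(2n+1)\eta L$, and so $L\le C\ln R_0$ for large $R_0$.

Since $|w|\le R_0^{-2}$, Eq. (8) gives $|\sigma|\le R_0^{-2}\,l\,e^{\eta l}$. Then (12) and (15) yield

$$3|M-M_*|\le\kappa R_0\int_0^\infty l\,e^{4\eta l}\phi'^2\,dl\le C\ln^2R_0 .$$

If $2q^2>1$, choose $\delta>0$ with $e^{2\delta}<2q^2$. For $l\le\delta/\eta$ we have $w\ge c/R_0^2$, hence $\sigma\ge c\,l/R_0^2$. This range contains $[0,L]$. The first passage of $\phi$ from $1/\sqrt2$ to $1$ takes place at $l\ge c$, and it contributes at least $c\,\kappa R_0$ to (12). By (15), the range $l>\delta/\eta$ contributes only $o(\kappa R_0)$. So $M>M_*$, and (17) is proved.

### B. Small $\mu$

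We show that on $W_n$

$$M/R_0\to-\infty\qquad\text{as }R_0\to0.\tag{18}$$

Put $\varepsilon=R_0$, $\lambda=\varepsilon^2/\kappa$ and $\psi=\sqrt\kappa\,\phi$, and rescale lengths so that the throat radius is $1$. The equations keep their form, with $\kappa\phi'^2$ replaced by $\psi'^2$ and $\kappa V$ replaced by $\lambda\psi^4-2\varepsilon^2\psi^2$. The scalar equation becomes

$$(N^2R^2\psi_\rho)_\rho=2R^2(\varepsilon^2\psi-\lambda\psi^3),\qquad\psi(0)=0,\qquad\psi_\rho(0)=\sqrt{1-q^2}.\tag{19}$$

The parameter $\lambda$ stays bounded. This is clear if $\kappa\ge1$. If $\kappa\le1$, then $h\le C/\varepsilon$, and (16) at $l=0$ gives $\lambda\le C$.

Suppose that (18) fails. Then there is a sequence of wormholes with $\varepsilon\to0$, $\lambda\to\lambda_0\ge0$, and rescaled masses bounded below. Consider the *limit solution*, which solves the same initial value problem with $\varepsilon=0$ and $\lambda=\lambda_0$.

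As long as $J\le0$, the limit solution has $a\ge b\ge0$, so $N\ge1$ and $H\ge0$, and it can be continued. If $J\le0$ held for all $l$, then $\rho$ and $R$ would tend to infinity, and (9) would give $J\to+\infty$. Hence $J(\rho_1)>0$ for some $\rho_1>0$. By convexity, $J_\rho(\rho_1)>0$ as well.

The sequence converges to the limit solution on $[0,\rho_1]$. For its late members and all $\rho\ge\rho_1$, we therefore have $c\rho\le J\le\rho$ and $k\ge c$. By (11) and the lower bound on the mass,

$$\int_{\rho_1}^\infty Jk_\rho\,d\rho=3\mathcal M(\rho_1)-3M\le C.\tag{20}$$

It follows that $k\le C$, so $c\rho\le R\le C\rho$. Integrating the last equation of (9) from infinity gives $c\le N\le C$. Since $k_\rho=R\psi_\rho^2$, Eq. (20) bounds $\int_{\rho_1}^\infty\rho^2\psi_\rho^2\,d\rho$. By the Cauchy–Schwarz inequality, $|\psi|\le C\rho^{-1/2}$. Finally, (19) bounds $\psi_\rho$ on finite intervals.

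These bounds are uniform. The limit solution therefore exists for all $\rho$ and obeys them too. Its zeros are simple, so it has at most $n$ nodes. We show that no such solution exists.

If $\lambda_0=0$, then (19) makes $\psi$ increase from zero, which contradicts $\psi\to0$.

If $\lambda_0>0$, we use the classical nonexistence argument for the Emden–Fowler equation. We may assume that $\psi>0$ at large $\rho$. There $F=-N^2R^2\psi_\rho$ is increasing, and it is eventually positive because $\psi\to0$. Thus

$$\psi(\rho)=\int_\rho^\infty\frac{F}{N^2R^2}\,d\rho\ge\frac{cF(\rho)}{\rho},\qquad F_\rho=2\lambda_0R^2\psi^3\ge\frac{cF^3}{\rho}.$$

This gives $(F^{-2})_\rho\le-2c/\rho$, which would make $F^{-2}$ negative at large $\rho$. The contradiction proves (18).

### C. Intermediate masses

The eigenvalue $\kappa_n$ is not known to be continuous in $R_0$, so we use a two-parameter argument. Let $\nu<(1+2q^2)/3$ be the desired value of $M/R_0$. Equality is also allowed if $2q^2>1$.

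By (17) and (18) there are $R_-<R_+$ such that $M/R_0<\nu$ at all points of $W_n$ with $R_0=R_-$, and $M/R_0>\nu$ at all those with $R_0=R_+$. By Sec. III D we can choose a rectangle

$$R_-\le R_0\le R_+,\qquad \kappa_-\le\kappa\le\kappa_+$$

whose top edge lies in $T_0$ and whose bottom edge lies outside $S_n$.

The function $M/R_0-\nu$ is continuous on the closed set $W_n$. By Tietze's theorem, applied first on the two vertical edges, it extends to a continuous function $g_1$ on the rectangle, with $g_1\le0$ on the left edge and $g_1\ge0$ on the right edge.

Let $g_2$ be the distance to $W_n$, taken with a plus sign on $S_n$ and a minus sign outside $S_n$. It is continuous, because $S_n\setminus W_n$ and the complement of $S_n$ are open. It is negative on the bottom edge and positive on the top edge, and it vanishes only on $W_n$.

The Poincaré–Miranda theorem [14] states that two continuous functions on a rectangle with these boundary signs have a common zero. This zero is a point of $W_n$ with $M/R_0=\nu$. Setting $\mu=R_0/r_0$ and $f=(2\kappa)^{-1/2}$, we obtain the main result.

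> **Theorem 3.** Let $n\ge0$, let $r_0>|Q|$, and let
> $$M<\frac{r_0}{3}+\frac{2Q^2}{3r_0}.$$
> Then there are couplings $\mu,f>0$ for which the quartic model has a wormhole with $n$ nodes, charge $Q$, throat radius $r_0$ and ADM mass exactly $M$. For $r_0\ge\sqrt2|Q|$ no other mass occurs. For $r_0<\sqrt2|Q|$ the value $M_*$ is attained and exceeded.

### D. The size of the cancellation

Integrating (10) gives the exact decomposition

$$M=\frac{r_0}{2}+m_E+m_\phi,\qquad m_E=\frac{Q^2}{2r_0},\tag{21}$$

where $m_\phi$ is the integral of the phantom energy density with the measure $4\pi R^2dR$.

Since $M_*\ge\frac{2\sqrt2}{3}|Q|$ for every $r_0$, Theorems 1 and 3 have a simple consequence. **For any $M<\frac{2\sqrt2}{3}|Q|$, the throat radii that occur in the quartic model are exactly $r_0>|Q|$, and no other potential allows a smaller one.** In particular, $M=0$ is possible for every charge and every such radius.

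For the electron, $|Q|=1.38\times10^{-34}$ cm and $M=6.76\times10^{-56}$ cm. Every throat radius above $1.38\times10^{-34}$ cm is realized. By comparison, the solution without a potential and the model of Ref. [6] need $r_0\ge Q^2/M=2.8\times10^{-13}$ cm. The ratio of the electric energy to the remainder takes precisely the values

$$0<\frac{m_E}{M}<\frac{|Q|}{2M}\approx1.0\times10^{21}.\tag{22}$$

The order of magnitude $10^{21}$ was estimated in Ref. [3] by taking $1/\mu$ to be the Planck length. Here it is a sharp upper limit that does not depend on the potential.

## V. Discussion and conclusions

We have proved that the nonlinear eigenvalue problem of Ref. [3] has infinitely many solutions for every admissible charge and throat radius. The phantom field can cancel the other contributions to the ADM mass down to any prescribed small remainder, or exactly. The electric energy cannot become infinite, however, because $r_0>|Q|$. The arbitrarily small throat found in the test-field estimate of Ref. [3] does not survive back reaction.

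The value $M_*$ is the Reissner–Nordström mass for which $r_0$ is the radius of a photon sphere. It is known as the mass of a thin-shell wormhole held open by a negative-tension brane [15]. Equation (17) shows that the smooth solutions approach this mass as $\mu\to\infty$.

The eigenvalue condition does not quantize the charge. Fix $n$ and $Q_1>0$. If $f$ is large enough, (16) shows that the point $R_0=2Q_1$ lies outside $S_n$ for all $|Q|\le Q_1$. At the same $f$, criterion (T) puts all large $R_0$ in $T_0$. Some intermediate radius therefore lies in $W_n$. Thus a single theory, with $\mu$ and $f$ fixed, contains wormholes of every charge in $[-Q_1,Q_1]$.

Some questions remain open. We have not proved that $f_n$ is unique. For $r_0<\sqrt2|Q|$ we have not determined how much of the interval $(M_*,M_{\max})$ the quartic potential covers. All our results concern mirror-symmetric wormholes. We have also not studied stability, and the results of Refs. [4,8] suggest that these wormholes are unstable.

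## References

[1] C. W. Misner and J. A. Wheeler, Ann. Phys. (N.Y.) **2**, 525 (1957).

[2] H. G. Ellis, J. Math. Phys. **14**, 104 (1973); K. A. Bronnikov, Acta Phys. Polon. B **4**, 251 (1973).

[3] V. Dzhunushaliev, I. Kulnazarov and R. Myrzakulov, arXiv:1006.0599.

[4] J. A. González, F. S. Guzmán and O. Sarbach, Phys. Rev. D **80**, 024023 (2009), arXiv:0906.0420.

[5] S. V. Bolokhov, K. A. Bronnikov and M. V. Skvortsova, arXiv:1208.4619.

[6] A. Tsirulev, arXiv:2608.03942.

[7] K. Jusufi, arXiv:2612.02548.

[8] V. Dzhunushaliev, V. Folomeev, B. Kleihaus and J. Kunz, arXiv:1710.01884.

[9] B. Carvente, V. Jaramillo, J. C. Degollado, D. Núñez and O. Sarbach, arXiv:1906.08295.

[10] V. Jaramillo, M. Lira, D. Martínez-Carbajal and D. Núñez, arXiv:2310.11054.

[11] M. Sobak, arXiv:2310.14367.

[12] P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. **163**, 141 (1994).

[13] K. McLeod, W. C. Troy and F. B. Weissler, J. Differential Equations **83**, 368 (1990).

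[14] C. Miranda, Boll. Un. Mat. Ital. (2) **3**, 5 (1940).

[15] C. Barceló and M. Visser, Nucl. Phys. B **584**, 415 (2000); T. Kokubu and T. Harada, arXiv:1411.5454.
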